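# Separating Many Sources On-line from Nearly $N^2$ Examples

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the learning time of on-line independent component analysis when sphered $N$-dimensional data contain $M$ sources of non-zero kurtosis. The Hebbian algorithm and its natural gradient variant need of the order of $N^3$ examples to learn a fixed number of symmetric sources. For $M=N$, the best on-line guarantee known to us needs about $N^4$ examples to learn one source. We introduce a rule in which $K$ projections share a common gain. It reads each example once, stores $O(N(K+\log N))$ numbers, and learns $K$ distinct sources from $O((N^2+NM^2/K)\log^5N)$ examples, assuming only bounded eighth moments. In particular, all $M$ sources are learned from $O(N^2\log^5N)$ examples, for every $M\le N$, with storage comparable to that of the de-mixing matrix. Up to logarithms this matches the sample size of batch methods and the lower bound for low-degree polynomial algorithms. After the transient, the error decays at the minimax rate $\sqrt{N/n}$.

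## 1 Introduction

An on-line algorithm for independent component analysis (ICA) updates a de-mixing matrix as the examples arrive and then discards them. In high dimension most of the examples are spent before any source has been found, so the learning time is set by the transient.

Basalyga and Rattray (2003) analysed this transient for the Hebbian rule of Hyvärinen and Oja (1998), with the numbers of sources $M$ and projections $K$ held fixed. Their diffusion approximation shows that the sources are learned one after another, each symmetric source taking of the order of $N^3$ examples, and that natural gradient does not help. Later work gave scaling limits (Wang and Lu, 2017; Genc et al., 2026) and rigorous bounds for stochastic gradient descent (Ben Arous et al., 2021).

For a single source the time can be reduced to about $N^2$ by smoothing the contrast function (Damian et al., 2023; Ricci et al., 2025). Smoothing emulates a partial trace of the cumulant tensor (Hopkins et al., 2016). This identifies the non-Gaussian subspace, but it does not distinguish sources of equal kurtosis. For a complete mixture of such sources ($M=N$) the partial trace is a multiple of the identity. In that case the best on-line guarantee we know is due to Li and Jordan (2021), who learn one source from $\tilde O(N^4)$ examples. Here $\tilde O$ hides powers of $\log N$.

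Batch methods need fewer examples. Auddy and Yuan (2023) recover a complete mixture from $O(N^2)$ examples, which their method stores and revisits. They also show that polynomial estimators of degree $O(\log N)$ fail with fewer than $cN^2/\log^{10}N$ examples, and that the minimax error is of order $\sqrt{N/n}$.[^1]

[^1]: Vempala and Xiao (2015) state a nearly linear bound for a recursive method that re-uses the sample. It divides by the empirical characteristic function at a point where the true modulus is $\exp(-N/\mathrm{polylog}\,N)$. We have not been able to reconcile their bound with this fact or with the lower bound just quoted, and do not use it as a benchmark.

We show that the batch exponent can be reached in one pass, for any number of sources. We also show that, for a complete mixture, the guaranteed learning time falls in inverse proportion to the number of projections.

| Method | Setting | Sources learned | Storage | Examples |
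|---|---|---|---|---|
| Basalyga and Rattray | $K,M$ fixed | $K$ | $O(N)$ | $N^3$ |
| Ricci et al. | $M=1$ | 1 | $O(N)$ | $\tilde O(N^2)$ |
| Li and Jordan | $M=N$ | 1 | $O(N)$ | $\tilde O(N^4)$ |
| Auddy and Yuan (batch) | $M=N$ | $N$ | $O(N^3)$ | $O(N^2)$ |
| **This paper** | $M=N$ | $K$ | $\tilde O(NK)$ | $\tilde O(N^3/K)$ |
| **This paper** | any $M$ | $M$ | $\tilde O(NM)$ | $\tilde O(N^2)$ |

Several ingredients are borrowed. Cumulant matrices are due to Cardoso (1989) and Cardoso and Souloumiac (1993). Treating a fourth-order tensor as an operator on matrices is central to Schramm and Steurer (2017) and Auddy and Yuan (2023), and Ding et al. (2026) use matrix iterates to learn a single tensor spike from a stream. Power iterations with fresh batches appear in Mitliagkas et al. (2013) and Wang and Anandkumar (2016). Our symmetry breaking step is a classical imitation of repeated quantum measurement (Kitaev, 1995; Bauer and Bernard, 2011), with a random product approximating the exponential as in Campbell (2019). What is new is a random gain that can be learned in $\tilde O(NK)$ storage and that drives many projections to different sources at once.

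Section 2 gives the data model, and Section 3 the learning rule and the main theorem. Section 4 bounds the fluctuations. Section 5 shows how the gain escapes from its initial conditions, and Section 6 how it breaks the symmetry between the sources. Section 7 completes the proof and Section 8 concludes.

## 2 Data Model

The examples are independent copies of
$$x=As,\qquad A=[a_1,\dots,a_N],\qquad A^TA=I .$$
The components $s_j$ are independent, with zero mean, unit variance and $\mathrm Es_j^8\le\mu$. Their fourth cumulants $\kappa_j=\mathrm Es_j^4-3$ satisfy
$$|\kappa_j|\ge\kappa>0\quad(j\le M),\qquad \kappa_j=0\quad(j>M).$$
This includes the sphered model of Basalyga and Rattray, in which the last $N-M$ components are Gaussian, but now $M$ may be as large as $N$. The $\kappa_j$ may coincide and may have either sign. All are bounded in modulus by $\bar\kappa=\max(2,\sqrt\mu)$.

The learner knows $M$, $\kappa$ and $\mu$, and chooses $K\le M$ and a failure probability $\delta$. Positive constants $c,C$ depend only on $\kappa,\mu,\delta$ and may change from line to line. We take $N$ larger than such a constant and write
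$$\ell=\lceil\log N\rceil,\qquad \tau=N^2+NM^2/K .$$
The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. For a vector $z$ we put $z_j=a_j^Tz$. Normalising a zero vector returns an arbitrary unit vector.

## 3 On-line Learning Rule

### 3.1 Hebbian updates with a shared gain

For an $N\times N$ matrix $S$ define
$$q_S(x)=x^TSx-\operatorname{tr}S,\qquad \mathcal C(S)=\sum_{j\le M}\kappa_j\,(a_j^TSa_j)\,a_ja_j^T .$$
In the basis $(a_j)$, the matrix $\mathrm E[q_S(x)(xx^T-I)]$ has entries $S_{jk}+S_{kj}$ off the diagonal and $(\kappa_j+2)S_{jj}$ on it. A batch of $B$ examples therefore gives the symmetric, unbiased estimate
$$\hat{\mathcal C}(S)=\frac1B\sum_{b=1}^Bq_S(x_b)(x_bx_b^T-I)-S-S^T . \tag{1}$$

We never form this matrix. We only apply it to an array $W$, by accumulating $q_S(x)(xy^T-W)$ with $y=W^Tx$. This is a Hebbian term multiplied by a scalar gain. For a single column $w$, the choice $S=ww^T$ gives the gain $y^2-1$ and a cubic rule. The choices $S=I$ and $S=Y\Omega^T$, with $Y,\Omega$ of size $N\times J$, give a gain that all columns share.

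Two symmetric operators will be used:
$$Q=\mathcal C(I)\ \text{ on }\mathbb R^N,\qquad \mathcal T(Y)=\mathcal C(Y\Omega^T)\,\Omega\ \text{ on }\mathbb R^{N\times J}.$$
Their non-zero eigenvalues will have modulus between $\alpha=\kappa/16$ and $\beta=4\bar\kappa$. Put
$$r=\lceil4\ell/\log\ell\rceil,\qquad \epsilon=c_0/r,\qquad d=\lceil(\beta/\alpha)^2\log(2/\epsilon)\rceil,$$
where $c_0\le1/200$ is a small constant fixed in Section 6. Note that $rd=O(\ell)$.

Let $T$ be either operator, and let $\hat T_1,\hat T_2,\dots$ be its estimates from fresh batches. Define
$$\hat\Pi=I-\prod_{k=1}^d\bigl(I-\beta^{-2}\hat T_{2k}\hat T_{2k-1}\bigr). \tag{2}$$
An *amplifier* for $T$ is a product of $r$ independent copies of $\hat\Pi$, applied to an array one factor at a time. Unless stated otherwise its batches have size $C\tau d/\epsilon$, so that it consumes $O(\tau\ell^2)$ examples.

### 3.2 The algorithm

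Set
$$J=\max(K,\lceil C\ell\rceil),\qquad \rho=C(1+M/J),\qquad L=\lceil C\ell\rceil,\qquad \nu=\lceil CLM\rho\rceil,$$
$$B_*=\lceil CN^2\ell^2\rceil,\qquad \theta=\tfrac18\sqrt{\kappa/\bar\kappa},\qquad \zeta=\kappa\theta^2/(40\bar\kappa).$$
The constants $C$ are chosen sufficiently large, after $c_0$. Below, $G$ and $g$ denote fresh standard Gaussian arrays of sizes $N\times J$ and $N\times1$.

**Frame.** Compute $\Omega=RG/\sqrt J$, where $R$ is an amplifier for $Q$ with batches of size $CN^2\ell^4$. Keep $\Omega$ fixed from now on.

**Rounds.** Start with an empty de-mixing matrix $W$. Repeat the following until $W$ has $K$ columns, for at most $64\ell$ rounds.

1. *Refine.* For each of $\ell$ batches of size $B_*$, replace every column $w$ of $W$ by the normalisation of $\hat{\mathcal C}(ww^T)w$.
2. *Start.* Let $R$ be a product of $r$ independent copies of $(I-WW^T)\hat\Pi$, with $\hat\Pi$ built from $Q$. Form $K$ candidates $z=Rg/|Rg|$, with the same $R$ and independent vectors $g$.
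3. *Select.* For $t=1,\dots,L$, use a fresh amplifier $R_t$ for $\mathcal T$ to compute $Y_t=R_tG$, and let $S_t=Y_t\Omega^T$. For each candidate set $\xi=z$ and perform $\nu$ updates
$$\xi\leftarrow\xi+\frac{\mathrm i}{\nu}\,\hat{\mathcal C}(S_t)\,\xi . \tag{3}$$
Each update uses a fresh batch of $N$ examples, common to all candidates. Then replace $z$ by the normalised real part of $\xi$ with probability $|\mathrm{Re}\,\xi|^2/|\xi|^2$, and by the normalised imaginary part otherwise. These choices are made independently for each candidate.
4. *Test.* Using one batch of size $CN^2\ell^3$, pass the candidates that satisfy
$$|\hat Qz|\ge\kappa/2,\qquad |\hat Qz-\hat{\mathcal C}(zz^T)z|\le4\bar\kappa\zeta . \tag{4}$$
Taking them in turn, append $z$ to $W$ if $W$ has fewer than $K$ columns and $|z^Tw|<1/2$ for every column $w$.

**Final phase.** Continue the update of step 1 indefinitely, with batch sizes $B_k=B_*\max(1,2^{k-\ell})$ for $k=1,2,\dots$

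**Theorem.** *Let $1\le K\le M\le N$ with $N\ge C$. The algorithm reads each example once, stores $O(N(K+\log N))$ real numbers, and performs on average $O(N(K+\log N))$ operations per example. For each*
$$n\ \ge\ C\Bigl(N^2\log^5N+\frac{NM^2}{K}\log^4N\Bigr),$$
*the following holds with probability at least $1-\delta$. After $n$ examples $W$ has $K$ columns, and there are distinct indices $j_1,\dots,j_K\le M$ and signs $\varsigma_i$ such that*
$$\frac1K\sum_{i=1}^K|w_i-\varsigma_ia_{j_i}|^2\le\frac{CN}{n}.$$

Since $NK/n\le1/\log^5N$ up to a constant, every individual column is accurate.

The resource bounds are immediate. A bounded number of $N\times J$ arrays is held at any time, and each example costs $O(NJ)$ operations. The end of a batch costs $O(NJ^2)$, and every batch contains at least $N\ge J$ examples.

## 4 Fluctuations for Large Data Dimension

**Lemma 1.** *For fixed matrices $S,S'$, a fixed unit vector $w$ and batch size $B$,*
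$$\operatorname{Var}\langle S',\hat{\mathcal C}(S)\rangle\le\frac{C\|S\|_F^2\|S'\|_F^2}{B},\qquad \mathrm E\bigl|(\hat{\mathcal C}(S)-\mathcal C(S))w\bigr|^2\le\frac{CN\|S\|_F^2}{B}. \tag{5}$$
*If $B\ge N^2$, then*
$$\mathrm E\|\hat Q-Q\|^2\le C\ell^2N^2/B . \tag{6}$$

*Proof.* For independent standardised components with bounded eighth moments, $\mathrm Eq_S^4\le C\|S\|_F^4$ (Bai and Silverstein, 2010, Lemma B.26). The random part of $\langle S',\hat{\mathcal C}(S)\rangle$ is an average of copies of $q_Sq_{S'}$, so the first bound follows from the Cauchy–Schwarz inequality. Summing it over $S'=a_jw^T$ gives the second.

For (6) we use Theorem I of Tropp (2016). It implies that independent, centred, symmetric $N\times N$ matrices $X_b$ satisfy
$$\mathrm E\Bigl\|\sum_bX_b\Bigr\|^2\le C\ell\,\Bigl\|\sum_b\mathrm EX_b^2\Bigr\|+C\ell^2\,\mathrm E\max_b\|X_b\|^2 .$$
Take $X_b=Z_b-\mathrm EZ_b$ with $Z=q_I(xx^T-I)$. By (5), $\|\mathrm EX_b^2\|\le CN^2$. Also $\|\mathrm EZ\|\le C$ and $\|Z\|\le|q_I|(N+|q_I|)$. Since $\mathrm Eq_I^4\le CN^2$,
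$$\mathrm E\max_b\|Z_b\|^2\le2N^2(B\,\mathrm Eq_I^4)^{1/2}+2B\,\mathrm Eq_I^4\le CN^2B .$$
Dividing by $B^2$ gives (6). ∎

We need two facts about products. First, if $\|X_k\|\le1$ and $\|X_k'-X_k\|\le e_k$, then
$$\Bigl\|\prod X_k'-\prod X_k\Bigr\|\le\prod(1+e_k)-1 . \tag{7}$$

Second, for a random operator $X$ on a Euclidean space of dimension $D$, define
$$v(X)=D\sup_{|u|=|u'|=1}\operatorname{Var}\langle u,Xu'\rangle .$$
Then $\mathrm E|(X-\mathrm EX)u|^2\le v(X)|u|^2$, and the same holds for $X^T$. If $X,X'$ are independent and their means $\bar X,\bar X'$ have norms at most $b,b'$, then
$$(bb')^2+v(XX')\le\bigl(b^2+v(X)\bigr)\bigl(b'^2+v(X')\bigr). \tag{8}$$
Indeed, $XX'-\bar X\bar X'$ is the sum of the uncorrelated terms $(X-\bar X)\bar X'$, $\bar X(X'-\bar X')$ and $(X-\bar X)(X'-\bar X')$. They contribute at most $v(X)b'^2$, $b^2v(X')$ and $v(X)v(X')$.

Now let $T$ be symmetric, with non-zero eigenvalues of modulus in $[\alpha,\beta]$, and let $\Pi$ project onto its range. Suppose that $v(\hat T)\le C\tau/B$. By (5), this holds for $T=Q$. The mean of (2) is $I-(I-T^2/\beta^2)^d$, and (8) gives $v(\hat\Pi)\le(1+C\tau/B)^{2d}-1$. With our choices of $d$ and $B$,
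$$\|\mathrm E\hat\Pi-\Pi\|\le\epsilon/2,\qquad v(\hat\Pi)\le\epsilon . \tag{9}$$

**Lemma 2.** *Let $\Pi$ be an orthogonal projector of rank $m\ge1$ in dimension $D\le N^2$. Let $X_1,\dots,X_r$ be independent, with $\|\mathrm EX_t-\Pi\|\le\epsilon$ and $v(X_t)\le\epsilon$. Then $R=X_r\cdots X_1$ satisfies*
$$\mathrm E|R^Tu-u|^2\le6c_0|u|^2\quad(u\in\operatorname{range}\Pi),\qquad \mathrm E\|R-\Pi\|_F^2\le18c_0m .$$

*Proof.* Let $R_{(t)}=X_t\cdots X_1$ and $R_{(0)}=I$. For $1\le t\le r$, (7) and (8) give
$$\|\mathrm ER_{(t)}-\Pi\|\le(1+\epsilon)^r-1\le2c_0,\qquad v(R_{(t)})\le(1+4\epsilon)^r-1\le5c_0 .$$
Adding the squared bias to the variance proves the first claim, for every such $t$. Summing over a basis of the range gives $\mathrm E\|\Pi R_{(t)}-\Pi\|_F^2\le6c_0m$. Hence $\mathrm E\|\Pi R_{(t)}\|_F^2\le4m$, which also holds for $t=0$.

For any fixed $z$ we have $\mathrm E|(I-\Pi)X_tz|^2\le(\epsilon^2+\epsilon)|z|^2$. Thus $k_t=\mathrm E\|(I-\Pi)R_{(t)}\|_F^2$ obeys
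$$k_t\le2\epsilon\,(k_{t-1}+4m),\qquad k_0\le D .$$
For large $N$, $(2\epsilon)^{r-1}\le r^{-(r-1)}\le N^{-2}$. Therefore $k_r\le2\epsilon+10\epsilon m\le12c_0m$, and the second claim follows. ∎

## 5 Escape from the Initial Conditions

A Gaussian initial array has only a fraction $m/D$ of its squared norm in the range of $\Pi$. Lemma 2 says that an amplifier removes the rest while changing this part very little. We apply it first to the frame and then to the gain.

### 5.1 The frame

Write $\omega_j=\Omega^Ta_j$.

**Lemma 3.** *With probability at least $1-\delta/4$,*
$$\tfrac14\le|\omega_j|\le2\quad(j\le M),\qquad \|\Omega\|^2\le\rho . \tag{10}$$

*Proof.* Let $P$ project onto the span of $a_1,\dots,a_M$, and put $e_k=\|\hat Q_k-Q\|/\beta$ for each of the $2rd=O(\ell)$ batches. By (6), $\mathrm E\sum e_k$ can be made an arbitrarily small constant by taking batches of size $CN^2\ell^4$.

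Apply (7) to the pairs in (2), then to the product in (2), and then to the $r$ copies of $\hat\Pi$. Together with (9) this gives
$$\|R-P\|\le\Bigl(\prod(1+e_k)-1\Bigr)+\bigl((1+\epsilon)^r-1\bigr).$$
By Markov's inequality and Lemma 2, we have $\|R-P\|\le1/2$ and $\|R\|_F^2\le CM$ with probability at least $1-\delta/8$.

Condition on such an $R$. Each $\omega_j$ is Gaussian with covariance $|R^Ta_j|^2I/J$, and $|R^Ta_j|\in[1/2,3/2]$ for $j\le M$. Chi-square tail bounds give the first part of (10), except with probability $2Me^{-cJ}\le1/N$. The second part follows from Markov's inequality and the bound $\mathrm E\|RG\|\le\|R\|_F+\sqrt J\,\|R\|$ (Halko et al., 2011, Proposition 10.1). ∎

From now on we condition on a frame satisfying (10). Since $K\le J\le N$,
$$NJ\rho^2\le C\tau,\qquad NM\rho\le C\tau . \tag{11}$$

### 5.2 The gain

The matrices $\Theta_j=a_j\omega_j^T/|\omega_j|$, $j\le M$, are orthonormal because the $a_j$ are. In terms of them,
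$$\mathcal T(Y)=\sum_{j\le M}\kappa_j|\omega_j|^2\langle\Theta_j,Y\rangle\,\Theta_j .$$
So $\mathcal T$ has rank $M$, and its non-zero eigenvalues have modulus in $[\alpha,\beta]$. Moreover $\langle Y',\hat{\mathcal T}Y\rangle=\langle Y'\Omega^T,\hat{\mathcal C}(Y\Omega^T)\rangle$. By (5) and (11),
$$v(\hat{\mathcal T})\le CNJ\rho^2/B\le C\tau/B .$$
Hence (9) and Lemma 2 apply to $\mathcal T$. This estimate is the origin of the term $NM^2/K$.

Let $R$ be an amplifier for $\mathcal T$, and let $Y=RG$ and $S=Y\Omega^T$. The matrix $H=\mathcal C(S)$ is exactly diagonal in the source basis:
$$H=\sum_{j\le M}h_ja_ja_j^T,\qquad h_j=\kappa_j|\omega_j|\langle\Theta_j,Y\rangle .$$
The numbers $h_j$ act as random labels for the sources. The next lemma shows that they separate any two sources, while $\|S\|_F$, which controls the noise in (5), stays small.

**Lemma 4.** *We have $\mathrm E\|S\|_F^2\le CM\rho$. For distinct $j,k\le M$,*
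$$\mathrm E\bigl[\,|\cos h_j\cos h_k|+|\sin h_j\sin h_k|\,\bigr]\le1-c . \tag{12}$$

*Proof.* By Lemma 2, $\mathrm E\|S\|_F^2\le\rho\,\mathrm E\|R\|_F^2\le CM\rho$.

The quantity inside the expectation in (12) equals $\max_\pm|\cos(h_j\pm h_k)|$. We can write
$$h_j\pm h_k=\langle R^Tu_\pm,G\rangle,\qquad u_\pm=\kappa_j|\omega_j|\Theta_j\pm\kappa_k|\omega_k|\Theta_k,\qquad |u_\pm|\ge\kappa/4 .$$
By Lemma 2, $|R^Tu_\pm|\ge\kappa/8$ for both signs with probability at least $1-48c_0\ge3/4$. Given such an $R$, each of $h_j\pm h_k$ is centred Gaussian with standard deviation at least $\kappa/8$.

Such a variable lies within $\eta$ of $\pi\mathbb Z$ with probability at most $C\eta$, which is below $1/8$ for a small constant $\eta$. So with probability at least $1/2$ both cosines have modulus at most $\cos\eta$. ∎

## 6 Symmetry Breaking

Without noise, (3) would multiply a candidate by approximately $e^{\mathrm iH}$. The random choice that follows would then multiply it by $\cos H$ or $\sin H$. Repeating this concentrates the candidate on one source, chosen with probability equal to its initial squared overlap. We now show that the noise does not spoil this.

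Call $W$ *valid* if its columns are unit vectors within distance $\theta$ of $\pm a_j$, for distinct indices $j\le M$. Write $\Delta(W)$ for the Frobenius distance from $W$ to the matrix of these signed vectors. Let $F$ be the number of columns, and let $\mathcal M$ be the set of the $m=M-F$ sources not yet represented. A source $j$ is *hit* if some candidate ends step 3 within $2\zeta$ of $\pm a_j$.

**Lemma 5.** *Suppose that after step 1 the matrix $W$ is valid, $F<K$ and $\Delta(W)\le\epsilon/6$. Then the expected number of sources in $\mathcal M$ that are hit is at least $\min(m,K)/16$.*

*Proof.* We follow one candidate, and then count.

*The starting point.* Let $P_{\mathcal M}$ project onto the span of the missing sources. The matrix $WW^T$ is within $3\Delta(W)\le\epsilon/2$ of $P-P_{\mathcal M}$ in operator norm, and $\|I-WW^T\|\le1$. By (9), the factors in step 2 satisfy the hypotheses of Lemma 2 with $\Pi=P_{\mathcal M}$.

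Put $u=P_{\mathcal M}g/|P_{\mathcal M}g|$, which is uniform on the unit sphere of that span. We use the elementary bound
$$\left|\frac{y'}{|y'|}-\frac y{|y|}\right|\le\frac{2|y'-y|}{|y|} . \tag{13}$$
Lemma 2 gives $\mathrm E|(R-P_{\mathcal M})g|^2\le18c_0m$. The chi-square lower tail gives $|P_{\mathcal M}g|\ge\sqrt m/100$ with probability at least $0.98$. We fix $c_0$ so small that the starting candidate $z$ satisfies
$$\Pr(|z-u|>\zeta/6)\le1/6 . \tag{14}$$

*One selection step.* Condition on $z$ and $S_1,\dots,S_L$. The batches used in (3) are independent of these. Put $H_t=\mathcal C(S_t)$. By (5) with $B=N$,
$$\mathrm E|\hat{\mathcal C}(S_t)\xi|^2\le\lambda_t|\xi|^2,\qquad \|H_t\|^2\le\lambda_t,\qquad \lambda_t=C\|S_t\|_F^2 .$$
Since $\hat{\mathcal C}(S_t)$ is real and symmetric, an update (3) increases $|\xi|^2$ by exactly $|\hat{\mathcal C}(S_t)\xi|^2/\nu^2$. The product $U_t$ of the $\nu$ updates therefore satisfies
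$$|U_t\xi|\ge|\xi|,\qquad \mathrm E|U_t\xi|^2\le e^{\lambda_t/\nu}|\xi|^2,\qquad \|\mathrm EU_t-e^{\mathrm iH_t}\|\le e^{\lambda_t/\nu}-1 . \tag{15}$$
The last bound follows from $\mathrm EU_t=(I+\mathrm iH_t/\nu)^\nu$, the inequality $|1+\mathrm ih-e^{\mathrm ih}|\le h^2/2$, and (7).

*All the steps together.* For a sequence of choices $\sigma\in\{\mathrm{Re},\mathrm{Im}\}^L$, let $\hat V_\sigma$ be the ordered product of the corresponding real or imaginary parts of $U_1,\dots,U_L$. Let $V_\sigma$ be the corresponding product of the matrices $\cos H_t$ and $\sin H_t$. Stack these into maps
$$\hat Vz=(\hat V_\sigma z)_\sigma,\qquad Vz=(V_\sigma z)_\sigma .$$
Each is a product of $L$ maps that split every block in two. The factors of $V$ are isometries, and those of $\hat V$ are independent.

With $\Lambda=\sum_t\lambda_t/\nu$, (15) and (7) give $\mathrm E|\hat Vz|^2\le e^\Lambda$ and $\|\mathrm E\hat V-V\|\le e^\Lambda-1$. Hence
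$$\mathrm E|\hat Vz-Vz|^2=\mathrm E|\hat Vz|^2-2\langle\mathrm E\hat Vz,Vz\rangle+1\le3(e^\Lambda-1).$$

Given $z$ and the matrices $U_t$, let $p_\sigma$ be the probability that the algorithm makes the choices $\sigma$. Its output is then $z^\sigma=\hat V_\sigma z/|\hat V_\sigma z|$. If $\xi_t$ is the unnormalised real vector after $t$ choices, with $\xi_0=z$, then
$$p_\sigma=\prod_t\frac{|\xi_t|^2}{|U_t\xi_{t-1}|^2}\le\prod_t\frac{|\xi_t|^2}{|\xi_{t-1}|^2}=|\hat V_\sigma z|^2 .$$
So the unit vector $\psi=(\sqrt{p_\sigma}\,z^\sigma)_\sigma$ satisfies
$$|\psi-\hat Vz|^2=\sum_\sigma\bigl(|\hat V_\sigma z|-\sqrt{p_\sigma}\bigr)^2\le|\hat Vz|^2-1 .$$
Combining these bounds gives $\mathrm E|\psi-Vz|^2\le8(e^\Lambda-1)$.

Now remove the conditioning. Lemma 4 gives $\mathrm E\Lambda\le CLM\rho/\nu$, which is as small as we please when the constant in $\nu$ is large. Two applications of Markov's inequality give
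$$\Pr(|\psi-Vz|>\zeta/6)\le1/6 . \tag{16}$$

*Concentration on one source.* We have $V_\sigma a_j=f_\sigma(j)a_j$, where $\sum_\sigma f_\sigma(j)^2=1$. Let $j(\sigma)$ maximise $|f_\sigma(j)|$ over $j\le M$. Define $\psi^*$ by keeping only this coordinate in each block of $Vu$:
$$\psi^*_\sigma=f_\sigma(j(\sigma))\,u_{j(\sigma)}\,a_{j(\sigma)} .$$
Then
$$|Vu-\psi^*|^2=\sum_{j\le M}u_j^2\sum_{\sigma:\,j(\sigma)\ne j}f_\sigma(j)^2\le\sum_{j\ne k}\sum_\sigma|f_\sigma(j)f_\sigma(k)| ,$$
where $j,k\le M$. The last inner sum is a product of $L$ independent copies of the quantity in (12). The expectation is therefore at most $M^2(1-c)^L\le1/N$.

Since $V$ is an isometry, this bound together with (14) and (16) gives
$$\Pr(|\psi-\psi^*|\le\zeta/2)\ge1/2 . \tag{17}$$

*Counting.* Call $\sigma$ good if $|\psi_\sigma-\psi^*_\sigma|<\zeta|\psi^*_\sigma|$. In that case $j(\sigma)\in\mathcal M$, and $p_\sigma\ge(1-\zeta)^2|\psi^*_\sigma|^2\ge|\psi^*_\sigma|^2/2$. By (13), $z^\sigma$ is within $2\zeta$ of $\pm a_{j(\sigma)}$.

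Let $b_j$ be the sum of $|\psi^*_\sigma|^2$ over the good $\sigma$ with $j(\sigma)=j$. Always $b_j\le u_j^2$. On the event in (17),
$$\sum_jb_j\ge|\psi^*|^2-\zeta^{-2}|\psi-\psi^*|^2\ge(1-\zeta/2)^2-\tfrac14\ge\tfrac12 .$$

Let $\mathcal E$ consist of all the examples and all the arrays $G$ used in steps 2 and 3, and put $\bar b_j=\mathrm E[b_j\mid\mathcal E]$. Since $g$ is independent of $\mathcal E$,
$$\bar b_j\le1/m,\qquad \mathrm E\sum_{j\in\mathcal M}\bar b_j\ge1/4 .$$
Given $\mathcal E$, the $K$ candidates are independent, and each hits $j$ with probability at least $\bar b_j/2$. Source $j$ is thus hit with conditional probability at least
$$1-e^{-K\bar b_j/2}\ge\tfrac14\min(1,K\bar b_j)\ge\tfrac14\,\bar b_j\min(m,K).$$
Summing over $j$ and taking the expectation proves the lemma. ∎

## 7 Transient and Asymptotic Dynamics

### 7.1 Keeping the sources already learned

Step 1 is a version of the fixed-point iteration of Hyvärinen and Oja (1997).

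**Lemma 6.** *Apply the update of step 1 to a valid $W$, with batch sizes $B_1,\dots,B_k$. There is an event $\mathcal S$, of probability at least $1-CN^2\sum_iB_i^{-1}$, on which $W$ remains valid with the same sources, and*
$$\mathrm E[\Delta(W)\mathbf 1_{\mathcal S}]\le4^{-k}\sqrt K+C\sum_{i=1}^k4^{i-k}\sqrt{NK/B_i} .$$

*Proof.* Suppose that a column $w$ is at distance $\Delta\le\theta$ from $\pm a_j$. Its update before normalisation is $\sum_p\kappa_pw_p^3a_p+e$, where $e$ is the sampling error. The term $p=j$ has norm at least $\kappa/2$, and the other terms of the sum together have norm at most $\bar\kappa\Delta^3$. By (13), the new distance is at most
$$4(\bar\kappa\Delta^3+|e|)/\kappa\le\Delta/4+4|e|/\kappa .$$

Collect the errors of batch $i$ in a matrix $e^{(i)}$. By (5), $\mathrm E\|e^{(i)}\|_F^2\le CNK/B_i$. Let $\mathcal S$ be the event that $\|e^{(i)}\|_F\le\kappa\theta/8$ for all $i$. Markov's inequality gives the stated probability.

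On $\mathcal S$, every column stays within $\theta$ of its source up to sign. Each batch replaces $\Delta(W)$ by at most $\Delta(W)/4+4\|e^{(i)}\|_F/\kappa$. Iterating from $\Delta(W)\le\sqrt K$ gives the result. ∎

**Lemma 7.** *Suppose that $W$ is valid before step 4, and call the test accurate if $\hat Qz$ and $\hat{\mathcal C}(zz^T)z$ both have error at most $\bar\kappa\zeta/2$ for every candidate. An accurate test leaves $W$ valid. It adds every missing source that was hit, unless $W$ reaches $K$ columns first.*

*Proof.* The population value of the second statistic in (4) is the norm of
$$Qz-\mathcal C(zz^T)z=\sum_{j\le M}\kappa_jz_j(1-z_j^2)a_j . \tag{18}$$
If $z$ is within $2\zeta$ of $\pm a_j$, then $1-z_j^2\le4\zeta^2$. The norm of (18) is then at most $3\bar\kappa\zeta$, and $|Qz|\ge3\kappa/4$. So $z$ passes.

Conversely, if $z$ passes, then $|Qz|\ge\kappa/4$ and (18) has norm at most $5\bar\kappa\zeta$. This norm is at least $(1-\max_{j\le M}z_j^2)\,|Qz|$. The squared distance from $z$ to the nearest $\pm a_j$ with $j\le M$ is therefore at most $40\bar\kappa\zeta/\kappa=\theta^2$.

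Finally, consider two unit vectors, each within $\theta\le1/8$ of a signed source. Their overlap has modulus at least $1-2\theta^2$ if the source is the same, and at most $2\theta+\theta^2$ otherwise. So the threshold $1/2$ rejects exactly the duplicates. ∎

### 7.2 Proof of the theorem

Call a round *sound* if the event $\mathcal S$ holds in step 1 and the test is accurate. Sound rounds keep $W$ valid. By Lemma 6, (5) and (6), a round that starts with a valid $W$ is unsound with conditional probability at most $\delta/(256\ell)$, once the batch-size constants are large enough. So all rounds are sound with probability at least $1-\delta/4$.

Consider a round that starts with a valid $W$ having $F<K$ columns. For large $N$ we have $\epsilon\ge c_0/\ell$, so Lemma 6 gives
$$\mathrm E[\Delta(W)\mathbf 1_{\mathcal S}]\le4^{-\ell}\sqrt N+CN/\sqrt{B_*}\le\epsilon/24 .$$
Hence the event $\mathcal A=\mathcal S\cap\{\Delta(W)\le\epsilon/6\}$ has probability at least $1/2$.

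Let $X$ be the number of missing sources that are hit. Both $X$ and $K-F$ are at most $\min(m,K)$, so
$$\min(X,K-F)\ge X\,(K-F)/\min(m,K).$$
Lemma 5 then gives
$$\mathrm E[\mathbf 1_{\mathcal A}\min(X,K-F)]\ge(K-F)/32 .$$

Let $\Gamma_k$ be the number of columns still needed after round $k$ if all rounds so far were sound, and zero otherwise. By Lemma 7, $\mathrm E\Gamma_k\le\frac{31}{32}\mathrm E\Gamma_{k-1}$, so $\mathrm E\Gamma_{64\ell}\le Ke^{-2\ell}\le1/N$. Including the frame, the rounds end with a valid $W$ of $K$ columns with probability at least $1-\delta/2-1/N$.

We next count the examples. The frame uses $O(N^2\ell^5)$. In each round:

- steps 1 and 4 use $O(N^2\ell^3)$;
- step 2 and the $L$ amplifiers of step 3 use $O(\tau\ell^3)$;
- the updates (3) use $LN\nu=O(\tau\ell^2)$, by (11).

The frame, all the rounds and the first $\ell$ batches of the final phase therefore use at most
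$$n_0=C(N^2\ell^5+\tau\ell^4)$$
examples.

Let $n\ge2n_0$, and let $k\ge\ell$ index the last batch of the final phase completed by time $n$. Then $n\le n_0+4B_k$, so $B_k\ge n/8$.

Apply Lemma 6 to these $k$ batches. Its event fails with probability $O(1/\ell)$. We have $B_i\ge2^{i-k}B_k$ for $i\le k$, and $16^{-k}B_k\le8^{-\ell}B_*\le N$. Consequently
$$\mathrm E[\Delta(W)\mathbf 1_{\mathcal S}]\le C\sqrt{NK/B_k}\le C\sqrt{NK/n}.$$
By Markov's inequality, $\Delta(W)^2\le CNK/n$ except on a further event of probability $\delta/4$. For large $N$ the total failure probability is at most $\delta$. ∎

## 8 Conclusion

The $N^3$ transient of Hebbian ICA can be avoided on-line, however many sources there are. When the projections share a learned random gain, a constant fraction of the missing sources is found in each round, on average. All the sources are then learned in one pass from $\tilde O(N^2)$ examples. For a complete mixture this uses $O(N^2)$ storage, and the sample size matches the batch upper bound and the low-degree lower bound up to logarithms. With only $K$ projections, $\tilde O(N^3/K)$ examples give $K$ sources.

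We have not proved that the term $NM^2/K$ is necessary for a given amount of storage. The data are assumed to be sphered, and sources that are skewed but have zero kurtosis are not covered. The constants in the proof are large, neither they nor the powers of $\log N$ have been optimised, and the rule has not been tested numerically.
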